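\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CW}{\textsc{Cutwidth}\xspace}
\newcommand{\BS}{\textsc{Balanced Splitting}\xspace}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\DeclareMathOperator{\pass}{pass}
\DeclareMathOperator{\ch}{ch}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{tabular}{@{}lp{0.78\textwidth}@{}}
\textbf{Problem:} & #1\\ \textbf{Input:} & #2\\ \textbf{Question:} & #3
\end{tabular}}\end{center}}

\title{Cutwidth of Interval Graphs and Cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}

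\begin{document}
\maketitle

\begin{abstract}
Placing the vertices of a graph on a line so that few edges pass over any point is one of the basic graph layout problems. The best achievable bound is the \emph{cutwidth} of the graph. Computing it is \NP-hard, and efficient algorithms are known for only a few graph classes. Among these are trees and two subclasses of interval graphs, namely unit interval graphs and threshold graphs.

Heggernes, Lokshtanov, Mihai, and Papadopoulos [SIAM J.\ Discrete Math.\ 2011] left the complexity on interval graphs open. We show that the problem is \NP-complete on interval graphs, even with only two interval lengths. It is also \NP-complete on trivially perfect graphs of height~3, and hence on cographs and on permutation graphs. Under the Exponential-Time Hypothesis, we obtain a tight lower bound in terms of the number of twin classes. For height~2, on the other hand, we give a quadratic-time algorithm. Finally, we prove \NP-completeness on outerplanar graphs of pathwidth~2. Our reductions carry an idea from one-sided local crossing minimization over to a setting where no part of the layout is prescribed.
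\end{abstract}

\section{Introduction}

Many tasks in circuit design and graph drawing require the vertices of a graph to be arranged in a row. If the edges are wires that run along this row, then the space they need is governed by the largest number of edges that pass between two consecutive vertices. The minimum of this number over all arrangements is the \emph{cutwidth}; see the survey of D\'iaz, Petit, and Serna~\cite{DPS}. The associated decision problem \CW is \NP-complete~\cite{Gavril}, which has led to a long line of work on restricted inputs. Yannakakis~\cite{Yan} solved it on trees in polynomial time. Monien and Sudborough~\cite{MS} proved it \NP-complete on planar graphs of maximum degree~3 and on trees with polynomially bounded edge weights.

Interval graphs are a natural next candidate, since they already come with a linear structure. For two other classical layout problems, their status is known: bandwidth can be computed in polynomial time~\cite{KV}, whereas optimal linear arrangement is \NP-hard~\cite{Cohen}. For cutwidth, only special cases have been solved. If all intervals have the same length, then their left-to-right order is optimal~\cite{YZ}. Heggernes, Lokshtanov, Mihai, and Papadopoulos~\cite{HLMP} gave a linear-time algorithm for threshold graphs, proved \NP-completeness on split graphs, and pointed out that the case of interval graphs is open. Heggernes, van~'t Hof, Lokshtanov, and Nederlof~\cite{HHLN} then found a linear-time algorithm for bipartite permutation graphs. To our knowledge, the problem has also remained open on permutation graphs, on cographs, and on trivially perfect graphs. The last class lies in both of the others and between threshold graphs and interval graphs.

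\paragraph{Our contribution.}
We answer the question of Heggernes et al.~\cite{HLMP}: \CW is \NP-complete on interval graphs with two interval lengths, and on trivially perfect graphs of height~3; see Section~\ref{sec:hard}. This settles all the classes just mentioned. Assuming the Exponential-Time Hypothesis (ETH), the reduction also rules out running time $2^{o(d)}n^{O(1)}$ for $n$-vertex graphs with $d$ twin classes, and this bound is tight.

The idea behind the reduction comes from the hardness proof for one-sided local crossing minimization by Giannopoulos et al.~\cite{OSLCM}. There, every separator vertex has two edges. The crossing budget of one edge limits the load to the left of the separator, and that of the other limits the load to its right. The two limits add up to the total load, apart from a slack that is finer than the granularity of the items. Hence all partial sums are determined, and their differences give an exact partition. That construction creates its limits by means of a layer whose order is part of the input. In \CW nothing is fixed, so the graph has to create the limits itself. We achieve this with cliques whose sizes follow a square-root recurrence, which makes each clique too expensive to be placed much closer to the middle of the layout than intended.

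Two lengths are best possible by~\cite{YZ}, unless $\mathsf{P}=\NP$. So is height~3, since we solve height~2 in $O(n^2)$ time; see Section~\ref{sec:algo}.

Finally, we apply the same idea to sparse graphs and show that \CW is \NP-complete on outerplanar graphs that become a forest of caterpillars when one vertex is deleted; see Section~\ref{sec:outer}. Statements marked with~$\star$ are proved in the appendix.

\paragraph{Further related work.}
Thilikos, Serna, and Bodlaender showed that \CW takes linear time for every fixed width~\cite{TSB1} and polynomial time if both treewidth and degree are bounded~\cite{TSB2}. Cygan et al.~\cite{Cygan} gave a $2^{\tau}n^{O(1)}$-time algorithm for graphs with vertex cover number~$\tau$. For recent work on the parameterized complexity, see Jacobsen et al.~\cite{JJPS}. Replacing the weighted edges in~\cite{MS} by parallel paths yields hardness for treewidth~2, but the resulting graphs are not outerplanar. For outerplanar graphs, Simonson~\cite{Sim} gave an approximation algorithm, and we are not aware of an earlier hardness result.

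\section{Preliminaries}

All graphs are simple and unweighted. For $A\subseteq V(G)$, let $\partial_G(A)$ be the number of edges of~$G$ with exactly one endpoint in~$A$. A \emph{layout} of $G$ is a linear order of $V(G)$, which we read from left to right. Its \emph{width} is the maximum of $\partial_G(A)$ over all its prefixes~$A$. Reversing a layout preserves the width. The \emph{cutwidth} of $G$ is the minimum width of a layout.

\problem{\CW}{A graph $G$ and an integer $k\ge 0$.}{Does $G$ have a layout of width at most $k$?}

A layout serves as a certificate, so \CW is in \NP.

The \emph{join} $Q\vee H$ of two disjoint graphs is their union together with all edges between them. We identify a clique with its vertex set. A graph has \emph{height} at most~1 if it is a disjoint union of cliques. It has height at most $\ell+1$ if each of its components is a clique or the join of a clique and a graph of height at most~$\ell$. The graphs of finite height are the \emph{trivially perfect} graphs. They are interval graphs, as one sees by nesting intervals. Being built by unions and joins, they are also \emph{cographs}, and therefore permutation graphs. Two vertices $v,w$ are \emph{twins} if their closed neighborhoods $N[v]$ and $N[w]$ are equal. The equivalence classes of this relation are the \emph{twin classes}.

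We use two counting formulas. Let $G=Q\vee H$, where $Q$ is a clique of size~$q$ and $H$ has $n_H$ vertices. If $A$ consists of $a$ vertices of $Q$ and $y$ vertices of $H$, then
\begin{equation}\label{eq:join}
\begin{aligned}
\partial_G(A)&=a(q-a)+a(n_H-y)+(q-a)y+\partial_H(A\setminus Q)\\
&=qy+a(q+n_H-a-2y)+\partial_H(A\setminus Q).
\end{aligned}
\end{equation}
If $H$ is a disjoint union of cliques, then a clique of size $s$ with $i$ vertices in $A$ contributes
\begin{equation}\label{eq:f}
f_s(i)=qi+i(s-i)=qs+(i-q)(s-i)
\end{equation}
to the sum $qy+\partial_H(A\setminus Q)$.

\section{NP-Hardness and ETH-Based Lower Bound}\label{sec:hard}

Both of our reductions start from the following variant of 2--2 set splitting~\cite{Gur}.

\problem{\BS}{A set $U$ and subsets $S_1,\dots,S_m\subseteq U$, each of size 2 or 4, such that every element lies in one, two, or three of them.}{Is there a set $U'\subseteq U$ with $|S_t\cap U'|=|S_t|/2$ for every $t$?}

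We call such a set $U'$ a \emph{solution} and write $h_t=|S_t|/2\in\{1,2\}$. The next lemma is standard.

\begin{lemma}[$\star$]\label{lem:split}
\BS is \NP-hard. Under the ETH, it cannot be solved in $2^{o(m)}$ time.
\end{lemma}

We use the argument of Giannopoulos et al.~\cite{OSLCM} in the following form.

\begin{observation}\label{obs:squeeze}
Let $U'\subseteq U$ and $s_1,\dots,s_m\ge g>0$. For $1\le t\le m+1$, let
\[
T_t=\sum_{j=t}^m h_js_j,\qquad L_t=\sum_{j=t}^m|S_j\cap U'|\,s_j,\qquad R_t=\sum_{j=t}^m|S_j\setminus U'|\,s_j .
\]
If $L_t<T_t+g/2$ and $R_t<T_t+g/2$ for every $t\le m$, then $U'$ is a solution.
\end{observation}

\begin{proof}
Since $L_t+R_t=2T_t$, we have $|L_t-T_t|<g/2$. This also holds for $t=m+1$. Subtracting consecutive terms gives $\bigl||S_t\cap U'|-h_t\bigr|\cdot s_t<g\le s_t$. Hence the integers $|S_t\cap U'|$ and $h_t$ are equal.
\end{proof}

\begin{theorem}\label{thm:main}
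\CW is \NP-complete on
\begin{enumerate}
\item[(i)] trivially perfect graphs of height at most~3, and on
\item[(ii)] interval graphs that have a representation with two interval lengths.
\end{enumerate}
In particular, it is \NP-complete on interval graphs, on cographs, and on permutation graphs.
\end{theorem}

\begin{proof}
Let $\langle U,S_1,\dots,S_m\rangle$ be an instance of \BS with $m\ge1$.

\step{Construction.}
Let $q=32m^2$ and $B_1=0$. For $t=1,\dots,m$, define
\[
r_t=\bigl\lfloor\sqrt{qB_t}\bigr\rfloor,\qquad s_t=q+2r_t,\qquad B_{t+1}=B_t+h_ts_t .
\]
Note that $r_1\le\dots\le r_m$. Let $W=B_{m+1}$ and $T_t=\sum_{j\ge t}h_js_j=W-B_t$. As $h_t\le2$, we have
\[
B_{t+1}\le B_t+4\sqrt{qB_t}+2q\le\bigl(\sqrt{B_t}+2\sqrt q\bigr)^2 .
\]
By induction, $\sqrt W\le 2m\sqrt q$, and thus
\begin{equation}\label{eq:size}
2W\le 8m^2q=q^2/4 .
\end{equation}
Moreover, $r_t^2\le qB_t\le r_t^2+2r_t$ and $2r_t<s_t\le W$, so
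\begin{equation}\label{eq:round}
qB_t-q^2/4<r_t^2\le qB_t .
\end{equation}

For every $t$ and every $u\in S_t$, we create a clique $C_{u,t}$ of size $s_t$, and we call $t$ its \emph{level}. Let $H_0$ be the disjoint union of these cliques. It has $2W$ vertices. For $u\in U$, let $V_u$ be the union of the cliques $C_{u,t}$ with $u\in S_t$. Let $H$ be any graph with the following property:
\begin{quote}
(P)\quad $H$ arises from $H_0$ by adding at most $2W$ edges, and the vertex sets of the components of $H$ are the sets $V_u$.
\end{quote}
We specify two such graphs at the end of the proof. With a new clique $Q$ of size $q$, the instance of \CW is
\[
G=Q\vee H,\qquad k=qW+q^2/4 .
\]
By~\eqref{eq:size}, $G$ has $O(m^4)$ vertices.

For $A\subseteq V(G)$, let
\[
\Phi(A)=q\,|A\setminus Q|+\partial_{H_0}(A\setminus Q)=\sum_{t=1}^m\sum_{u\in S_t}f_{s_t}\bigl(|A\cap C_{u,t}|\bigr).
\]
By~\eqref{eq:f}, the function $f_{s_t}$ has the following properties on $\{0,\dots,s_t\}$.
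\begin{enumerate}
\item[(F1)] It is nonnegative, $f_{s_t}(0)=0$, and $f_{s_t}(s_t)=qs_t$.
\item[(F2)] For $i\ge q$, we have $f_{s_t}(i)\ge qs_t$.
\item[(F3)] Its maximum is $f_{s_t}(q+r_t)=qs_t+r_t^2$.
\end{enumerate}

\step{Completeness.}
Let $U'$ be a solution. Let $\mathcal L_t$ list the cliques $C_{u,t}$ with $u\in U'$, and let $\mathcal R_t$ list those with $u\notin U'$. Each list has $h_t$ entries. Keeping every clique consecutive, we use the layout
\[
\mathcal L_m<\dots<\mathcal L_1<Q<\mathcal R_1<\dots<\mathcal R_m .
\]
Exactly $W$ vertices lie on either side of $Q$. By~(P), no edge of $H$ connects the two sides. Consider a nonempty prefix $A$.
\begin{enumerate}
\item Suppose that $A$ ends in a clique of $\mathcal L_t$. This clique and all earlier ones have total size at most $T_t$. By (F1), (F3), and~\eqref{eq:round},
\[
\Phi(A)\le qT_t+r_t^2\le q(W-B_t)+qB_t=qW .
\]
Now \eqref{eq:join} with $a=0$, (P), and~\eqref{eq:size} yield $\partial_G(A)\le\Phi(A)+2W\le k$.
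\item Suppose that $A$ ends in $Q$. Then \eqref{eq:join} with $y=W$ and $n_H=2W$ yields $\partial_G(A)=qW+a(q-a)\le k$.
\item Suppose that $A$ ends to the right of $Q$. Then its complement is empty or falls under the first case for the reversed layout.
\end{enumerate}
Hence the width is at most $k$.

\step{Soundness.}
Consider any layout of $G$ of width at most $k$. The cliques need not be consecutive in it. Let $M$ be its first half, that is, the prefix of size $q/2+W$. For some integer $\alpha$, this prefix has $q/2-\alpha$ vertices in $Q$ and $W+\alpha$ vertices in $H$. By~\eqref{eq:join},
\[
\partial_G(M)=q(W+\alpha)+(q/2-\alpha)^2+\partial_H(M\setminus Q)=k+\alpha^2+\partial_H(M\setminus Q).
\]
It follows that $\alpha=0$ and $\partial_H(M\setminus Q)=0$. Thus each half of the layout contains exactly $W$ vertices of~$H$ and, by~(P), every set $V_u$ lies within one half. Let $U'=\{u\in U: V_u\subseteq M\}$, and define $L_t$ and $R_t$ as in Observation~\ref{obs:squeeze}.

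We claim that $L_t<T_t+q/2$ for every $t\le m$. Let $\mathcal C$ be the family of all cliques $C_{u,j}$ with $u\in U'$ and $j\ge t$. Their total size is $L_t$, so we may assume that $\mathcal C\neq\emptyset$. Let $A$ be the shortest prefix that contains at least $q+r_j$ vertices of each clique $C_{u,j}\in\mathcal C$. Since $M$ contains these cliques entirely, $A\subseteq M$. Hence $a\le q$ and $y\le W$ in~\eqref{eq:join}, the term $a(q+2W-a-2y)$ is nonnegative, and $\partial_G(A)\ge\Phi(A)$.

By (F2), every clique $C_{u,j}\in\mathcal C$ contributes at least $qs_j$ to $\Phi(A)$. By the minimality of $A$, one of them has exactly $q+r_j$ vertices in $A$. By (F3), this one contributes $qs_j+r_j^2\ge qs_j+r_t^2$. The cliques outside $\mathcal C$ contribute nonnegative amounts. With~\eqref{eq:round}, we obtain
\[
qW+q^2/4=k\ge\Phi(A)\ge qL_t+r_t^2>qL_t+qB_t-q^2/4 .
\]
Dividing by $q$ gives $L_t<W-B_t+q/2=T_t+q/2$, as claimed.

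The same argument for the reversed layout gives $R_t<T_t+q/2$. Since $s_t\ge q$ for all $t$, Observation~\ref{obs:squeeze} with $g=q$ shows that $U'$ is a solution.

\step{Choice of $H$.}
For~(i), pick a vertex $w_u\in V_u$ for every $u\in U$ and make it adjacent to all other vertices of $V_u$. This adds fewer than $|V_u|$ edges for each $u$, so (P) holds. Each component of $H$ is the join of the vertex $w_u$ and a disjoint union of cliques. Hence $H$ has height at most~2, and $G$ has height at most~3.

For~(ii), number the cliques of $H_0$ so that those of the same element $u$ are consecutive. Represent every vertex of the $i$-th clique by $[6i,6i+4]$. Whenever cliques $i$ and $i+1$ belong to the same element, shift the interval of one vertex of clique $i$ to $[6i+3,6i+7]$. Let $H$ be the intersection graph of these intervals. A shifted vertex stays adjacent to its own clique, and the only new edges connect it to the unshifted vertices of the next clique. Every vertex thus gains at most one neighbor in an earlier clique, and (P) holds. Finally, represent all vertices of $Q$ by one interval that contains all the others. This representation of $G$ uses two lengths.

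In both cases, $G$ can be built in polynomial time.
\end{proof}

The graphs above are large, but they have only $O(m)$ twin classes. This gives the following bound.

\begin{theorem}[$\star$]\label{thm:eth}
Unless the ETH fails, \CW cannot be solved in $2^{o(d)}n^{O(1)}$ time on $n$-vertex graphs with $d$ twin classes, even on either class of Theorem~\ref{thm:main}.
\end{theorem}

The exponent is optimal up to a constant factor, since the usual dynamic program over vertex subsets can be run on twin classes instead.

\begin{proposition}[$\star$]\label{prop:dp}
The cutwidth of an $n$-vertex graph with $d$ twin classes can be computed in $2^{d}n^{O(1)}$ time.
\end{proposition}

\section{Algorithm for Trivially Perfect Graphs of Height 2}\label{sec:algo}

Without the edges added in~(P), the graph in our reduction would have height~2. We now show that such graphs are easy.

\begin{theorem}\label{thm:algo}
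The cutwidth of an $n$-vertex trivially perfect graph of height at most~2 can be computed in $O(n^2)$ time.
\end{theorem}

We first restrict the layouts that need to be considered. The following structural fact is due to Gorzny and Buss~\cite{GB}. We include a proof, which gathers each class at the median of its neighborhood.

\begin{lemma}\label{lem:twins}
Every graph has a layout of minimum width in which each twin class is consecutive.
\end{lemma}

\begin{proof}
We start with an optimal layout and treat the classes one by one. Let $C$ be the next class, let $D$ be the common closed neighborhood of its vertices, and let $x(A)=|A\cap D|$. Adding a vertex of $C\setminus A$ to a set $A$ changes $\partial_G(A)$ by $|D|-1-2x(A)$. It changes $\psi(A)=x(A)\,(|D|-x(A))$ by the same amount. Hence $\partial_G(A)-\psi(A)$ depends only on $A\setminus C$.

Let $P$ be the shortest prefix with $x(P)=\lceil|D|/2\rceil$. Form a new layout that lists $P\setminus C$, then $C$, and then the remaining vertices, each part in its old order. Every new prefix $A'$ is of one of three types:
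\begin{enumerate}
\item $A'=A\setminus C$ for an old prefix $A\subseteq P$. Then $x(A')\le x(A)\le\lceil|D|/2\rceil$.
\item $A'\setminus C=P\setminus C$. Then we let $A=P$, which maximizes $\psi$.
\item $A'=A\cup C$ for an old prefix $A\supseteq P$. Then $x(A')\ge x(A)\ge\lceil|D|/2\rceil$.
\end{enumerate}
In each case, $A'\setminus C=A\setminus C$ and $\psi(A')\le\psi(A)$. So the width does not increase.

A class $C'$ that was treated earlier stays consecutive unless it has vertices both inside and outside of~$P$. In that case, it contains the last vertex of $P$, which lies in $D$. Then $C\cup C'$ is a clique that is consecutive in the new layout. Let $A$ be the prefix in front of it. For $Z\subseteq C\cup C'$, we have
\[
\partial_G(A\cup Z)=\partial_G(A)-|Z|(|Z|-1)+\sum_{v\in Z}\bigl(\deg(v)-2|N[v]\cap A|\bigr).
\]
The summand is constant on $C$ and constant on $C'$. Placing the class with the smaller value entirely before the other one minimizes this expression for every size of $Z$. This makes both classes consecutive without increasing the width.
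\end{proof}

What remains is a scheduling problem on two machines, one for each end of the layout. We solve it by sorting and dynamic programming, in the manner of Lawler and Moore~\cite{LM}.

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
The cutwidth of a graph is the maximum over its components, and a clique of size $s$ has cutwidth $\lfloor s^2/4\rfloor$. So let $G=Q\vee H$, where $H$ consists of disjoint cliques $C_1,\dots,C_p$ with $p\ge2$. The clique $Q$ is the set of universal vertices, and thus the decomposition can be found in $O(n^2)$ time. Let $q=|Q|$ and $s_j=|C_j|$. By Lemma~\ref{lem:twins}, we only consider layouts in which $Q,C_1,\dots,C_p$ are consecutive.

The \emph{cost} of one of these cliques is the largest cut directly before, inside, or directly after it. If $L$ vertices precede $Q$, then by~\eqref{eq:join} the cost of $Q$ is
\[
\mu(L)=qL+\max_{0\le a\le q}a(q+n_H-a-2L).
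\]
If $C_j$ lies to the left of $Q$ and ends at position $\ell$, then by~\eqref{eq:f} its cost is $q\ell+\gamma_j$, where $\gamma_j=\max_{0\le i\le s_j}(i-q)(s_j-i)$. Both maxima range over integers. The same formula holds to the right of $Q$ if we read the layout from its right end.

Number the cliques so that $\gamma_1\ge\dots\ge\gamma_p$. Suppose that, on the way from one end of the layout to~$Q$, a clique $C_j$ is directly followed by a clique $C_i$ with $i<j$. After exchanging them, both have cost at most the former cost of $C_i$, and all other costs are unchanged. Hence we may assume that the indices increase from both ends towards $Q$. A layout is then determined by choosing a side for each clique.

Let $F(j,L)$ be the smallest possible maximum cost of $C_1,\dots,C_j$ when exactly $L$ of their vertices are on the left, and let $F(j,L)=\infty$ if there is no such choice. Then $F(0,0)=0$ and, with $\sigma_j=s_1+\dots+s_j$,
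\[
F(j,L)=\min\Bigl\{\max\bigl\{F(j-1,L-s_j),\,qL+\gamma_j\bigr\},\ \max\bigl\{F(j-1,L),\,q(\sigma_j-L)+\gamma_j\bigr\}\Bigr\}.
\]
The cutwidth of $G$ is $\min_L\max\{F(p,L),\mu(L)\}$. The table has $O(n^2)$ entries, each of which takes constant time. Each of the $O(n)$ values $\gamma_j$ and $\mu(L)$ takes $O(n)$ time.
\end{proof}

\section{NP-Hardness for Outerplanar Graphs}\label{sec:outer}

In sparse graphs, vertices of high degree can take over the role of the cliques. Given a layout and a vertex $v$, let $\pass(v)$ be the number of edges that \emph{pass over} $v$, that is, have one endpoint strictly on either side of~$v$. If $A$ is the set of vertices to the left of $v$, then
\begin{equation}\label{eq:pass}
\partial_G(A)+\partial_G(A\cup\{v\})=\deg(v)+2\pass(v).
\end{equation}
So the degree of $v$ lets us impose an upper bound on $\pass(v)$.

\begin{theorem}\label{thm:outer}
\CW is \NP-complete on outerplanar graphs $G$ that have a vertex $c$ such that $G-c$ is a forest of caterpillars with at most three spine vertices each. Such graphs have pathwidth at most~2 and treedepth at most~4.
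\end{theorem}

\begin{proof}
We reduce from \BS again. This time, let $T_t=\sum_{j\ge t}h_j\le 2m$.

\step{Construction.}
The \emph{hubs} are a vertex $c$ and, for every $t$ and every $u\in S_t$, a vertex $v_{u,t}$ of \emph{level}~$t$. Among the at most three hubs of an element $u$, the one of smallest level is the \emph{head}, and the others are its \emph{children}. Let $\ch(v)$ be the number of children of a hub $v$, which is zero unless $v$ is a head. For every hub $x\neq c$, we add a path $P_x$ from $c$ to $x$:
\begin{itemize}
\item If $x$ is a head, then $P_x$ is the edge $cx$.
\item If $x$ is a child of $v$, then $P_x=(c,z_x,v,x)$, where $z_x$ is a new vertex.
\end{itemize}
These paths are edge-disjoint. Let $G_0$ be their union, and let $k=6m$. We set $b(c)=0$ and $b(v)=T_t-1-\ch(v)$ for every hub $v$ of level $t$. In $G_0$, the hub $c$ has degree at most $4m$, and the other hubs have degree at most~5. Hence $\deg_{G_0}(v)\le k-b(v)$ for every hub $v$. We obtain $G$ by attaching leaves to every hub $v$ until its degree is $2(k-b(v))$.

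Each block of $G$ is an edge, a triangle, or two triangles with a common edge. Therefore, $G$ is outerplanar. Each component of $G-c$ is a caterpillar whose spine consists of the hubs of one element, so the pathwidth is at most~2. Deleting first $c$, then the heads, and then the children leaves only isolated vertices, so the treedepth is at most~4.

\step{Completeness.}
Let $U'$ be a solution. We list the hubs of the elements of $U'$ by nonincreasing level, then $c$, and then the other hubs by nondecreasing level. We insert each vertex $z_x$ anywhere between its two neighbors. Now every path $P_x$ is monotone. Finally, we insert the leaves attached to each hub $v$ directly before and after $v$ so that exactly half of the neighbors of $v$ lie on either side. This is possible because $\deg_{G_0}(v)\le\deg_G(v)/2$.

No edge passes over $c$. Let $v$ be a hub of level $t$. At most $T_t-1$ hubs lie beyond $v$, as seen from~$c$, and they include the children of $v$. The path of each such hub that is not a child of $v$ has exactly one edge passing over $v$. No other edge passes over $v$. Thus $\pass(v)\le b(v)$ for all hubs, and the cuts directly before and after a hub $v$ have size $\deg_G(v)/2+\pass(v)\le k$. Moving away from a hub across its leaves decreases the cut, and moving across a vertex $z_x$ does not change it. Hence the width is at most~$k$.

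\step{Soundness.}
Consider a layout of width at most $k$. By~\eqref{eq:pass}, every hub $v$ satisfies $\pass(v)\le b(v)$. In particular, $\pass(c)=0$, so each component of $G-c$ lies on one side of $c$. Let $U'$ be the set of elements whose hubs lie to the left of $c$. Let $L_t$ and $R_t$ be the numbers of hubs of level at least $t$ to the left and to the right of $c$, respectively.

Suppose that $L_t>0$. Let $v$ be the rightmost of the hubs counted by $L_t$, and let $j\ge t$ be its level. For each of the other $L_t-1$ hubs $x$, the path $P_x$ starts to the right of $v$ and ends to its left. So either it visits $v$, and then $x$ is a child of $v$, or one of its edges passes over $v$. As the paths are edge-disjoint,
\[
L_t-1\le\ch(v)+b(v)=T_j-1\le T_t-1 .
\]
Thus $L_t\le T_t$ in any case, and symmetrically $R_t\le T_t$. By Observation~\ref{obs:squeeze} with $s_1=\dots=s_m=g=1$, the set $U'$ is a solution.
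\end{proof}

Graphs of pathwidth~1 are forests and hence tractable~\cite{Yan}. The hubs form a vertex cover of size at most $4m+1$, so Lemma~\ref{lem:split} also gives the following counterpart to the algorithm of Cygan et al.~\cite{Cygan}.

\begin{corollary}
Unless the ETH fails, \CW cannot be solved in $2^{o(\tau)}n^{O(1)}$ time on $n$-vertex outerplanar graphs with vertex cover number $\tau$.
\end{corollary}

\section{Open Problems}

Since cutwidth is an integer of size at most $n^2$, Theorem~\ref{thm:main} excludes a fully polynomial-time approximation scheme for interval graphs and for cographs, unless $\mathsf{P}=\NP$. Does either class admit a PTAS? Our interval graphs contain large cliques. Is \CW polynomial-time solvable on interval graphs of bounded clique number? Finally, the reduction in Section~\ref{sec:outer} needs three edge-disjoint paths between $c$ and a head. It therefore does not decide the complexity on cactus graphs.

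\begin{thebibliography}{99}

\bibitem{Cohen}
J.~Cohen, F.~V. Fomin, P.~Heggernes, D.~Kratsch, and G.~Kucherov.
Optimal linear arrangement of interval graphs.
In \emph{Proc.\ MFCS}, volume 4162 of \emph{LNCS}, pages 267--279, 2006.

\bibitem{Cygan}
M.~Cygan, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
On cutwidth parameterized by vertex cover.
\emph{Algorithmica}, 68(4):940--953, 2014.

\bibitem{DPS}
J.~D\'iaz, J.~Petit, and M.~Serna.
A survey of graph layout problems.
\emph{ACM Computing Surveys}, 34(3):313--356, 2002.

\bibitem{Gavril}
F.~Gavril.
Some NP-complete problems on graphs.
In \emph{Proc.\ 11th Conf.\ on Information Sciences and Systems}, pages 91--95, 1977.

\bibitem{OSLCM}
P.~Giannopoulos, M.~Goetze, G.~Gutowski, M.~L\"offler, M.~N\"ollenburg, Y.~Okada, J.~Rollin, B.~Vogtenhuber, and A.~Wolff.
One-sided local crossing minimization.
arXiv:2510.00331.

\bibitem{GB}
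J.~Gorzny and J.~F. Buss.
Imbalance, cutwidth, and the structure of optimal orderings.
In \emph{Proc.\ COCOON}, volume 11653 of \emph{LNCS}, pages 219--231, 2019.

\bibitem{Gur}
V.~Guruswami.
Inapproximability results for set splitting and satisfiability problems with no mixed clauses.
\emph{Algorithmica}, 38(3):451--469, 2004.

\bibitem{HLMP}
P.~Heggernes, D.~Lokshtanov, R.~Mihai, and C.~Papadopoulos.
Cutwidth of split graphs and threshold graphs.
\emph{SIAM J.\ Discrete Math.}, 25(3):1418--1437, 2011.

\bibitem{HHLN}
P.~Heggernes, P.~van~'t Hof, D.~Lokshtanov, and J.~Nederlof.
Computing the cutwidth of bipartite permutation graphs in linear time.
\emph{SIAM J.\ Discrete Math.}, 26(3):1008--1021, 2012.

\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J.\ Comput.\ Syst.\ Sci.}, 63(4):512--530, 2001.

\bibitem{JJPS}
K.~Jacobsen, K.~Jansen, L.~Pirotton, and B.~Schumacher.
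New insights into the parameterized complexity of cutwidth.
arXiv:2611.34501, 2026.

\bibitem{KV}
D.~J. Kleitman and R.~V. Vohra.
Computing the bandwidth of interval graphs.
\emph{SIAM J.\ Discrete Math.}, 3(3):373--375, 1990.

\bibitem{LM}
E.~L. Lawler and J.~M. Moore.
A functional equation and its application to resource allocation and sequencing problems.
\emph{Management Science}, 16(1):77--84, 1969.

\bibitem{MS}
B.~Monien and I.~H. Sudborough.
Min cut is NP-complete for edge weighted trees.
\emph{Theoret.\ Comput.\ Sci.}, 58:209--229, 1988.

\bibitem{Sim}
S.~Simonson.
A variation on the min cut linear arrangement problem.
\emph{Math.\ Systems Theory}, 20:235--252, 1987.

\bibitem{TSB1}
D.~M. Thilikos, M.~Serna, and H.~L. Bodlaender.
Cutwidth I: A linear time fixed parameter algorithm.
\emph{J.\ Algorithms}, 56(1):1--24, 2005.

\bibitem{TSB2}
D.~M. Thilikos, M.~Serna, and H.~L. Bodlaender.
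Cutwidth II: Algorithms for partial $w$-trees of bounded degree.
\emph{J.\ Algorithms}, 56(1):25--49, 2005.

\bibitem{Yan}
M.~Yannakakis.
A polynomial algorithm for the min-cut linear arrangement of trees.
\emph{J.\ ACM}, 32(4):950--988, 1985.

\bibitem{YZ}
J.~Yuan and S.~Zhou.
Optimal labelling of unit interval graphs.
\emph{Appl.\ Math.\ J.\ Chinese Univ.\ Ser.\ B}, 10(3):337--344, 1995.

\end{thebibliography}

\appendix

\section{Omitted Proofs from Section~\ref{sec:hard}}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
\textsc{3-Sat} is \NP-hard and, under the ETH, has no algorithm that is subexponential in the number of clauses~\cite{IPZ}. It thus suffices to give a polynomial-time reduction in which $m$ is linear in the number of clauses. By repeating literals, we may assume that every clause has exactly three of them.

We first apply the textbook reduction to not-all-equal constraints. Introduce one global variable $o$. Replace each clause $\lambda_1\lor\lambda_2\lor\lambda_3$ by the constraints $\mathrm{NAE}(\lambda_1,\lambda_2,w)$ and $\mathrm{NAE}(\neg w,\lambda_3,o)$, where $w$ is a new variable. Some value of $w$ satisfies both constraints if and only if $\lambda_1,\lambda_2,\lambda_3,o$ are not all equal. Negating all variables preserves the constraints, so we may assume that $o$ is false. Hence the new instance is satisfiable if and only if the formula is.

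For every variable $x$ with $p\ge1$ occurrences in the new instance, create elements $x_1,\dots,x_{2p}$ and the sets $\{x_j,x_{j+1}\}$ for $1\le j<2p$. The $i$-th occurrence of $x$ is represented by $x_{2i-1}$ if it is positive and by $x_{2i}$ if it is negative. For every constraint, create a set that consists of its three representatives and one new element. Every element lies in one, two, or three sets, and $m$ is at most seven times the number of constraints.

A set $U'$ halves all pairs of a variable $x$ if and only if it contains exactly the $x_j$ with odd~$j$ or exactly those with even~$j$. We read these two cases as $x$ being true and false, respectively. A representative then lies in $U'$ if and only if its literal is true. The set of a constraint can be halved by a suitable choice for its new element if and only if one or two of its literals are true. This is precisely the not-all-equal condition.
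\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
In the proof of Theorem~\ref{thm:main}, the graph $H_0$ consists of at most $4m$ cliques. For either choice of $H$, all but at most one vertex of each clique are twins in~$G$. The vertices of $Q$ are twins as well. Hence $d\le8m+1$ and $n=O(m^4)$. An algorithm with running time $2^{o(d)}n^{O(1)}$ would solve \BS in $2^{o(m)}$ time, which contradicts Lemma~\ref{lem:split}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dp}]
For a union $A$ of twin classes, consider the orders of $A$ that keep each class consecutive. Let $\omega(A)$ be the minimum, over these orders, of the largest value of $\partial_G$ on a prefix. By Lemma~\ref{lem:twins}, the cutwidth is $\omega(V(G))$. We have $\omega(\emptyset)=0$. For $A\ne\emptyset$, branching on the last class $C$ gives
\[
\omega(A)=\min_{C}\ \max\Bigl\{\omega(A\setminus C),\ \max_{Z\subseteq C}\partial_G\bigl((A\setminus C)\cup Z\bigr)\Bigr\},
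\]
where $C$ ranges over the twin classes in $A$. The value $\partial_G((A\setminus C)\cup Z)$ depends on $Z$ only through its size. Thus each of the $2^d$ entries takes polynomial time.
\end{proof}

\end{document}
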